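\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\setlist[enumerate]{leftmargin=20pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=\emph{(\roman*)}}
\setlist[enumerate,2]{label=\emph{(\alph*)}}

\title{\bf\Large A short proof of the Short--Stanier test for convergence of integer continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Short and Stanier characterises the convergent continued fractions with integer coefficients, and says which of them have rational values. Their test repeatedly removes the coefficients $0$, $1$ and $-1$, and their proof uses the Farey graph. We give a short, elementary proof of the whole theorem. It rests on the observation that every finite convergent lies within distance $1$ of one of the leading coefficients produced by the removal process.
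\end{abstract}

\section{Introduction}

A continued fraction
\[
B=[b_0,b_1,\dotsc]=b_0-\cfrac{1}{b_1-\cfrac{1}{b_2-\dotsb}}
\]
with integer coefficients is said to converge if its convergents $v_k(B)=[b_0,\dots,b_k]$, for $k\geq 0$, tend to a limit in the circle $\mathbb{R}_\infty=\mathbb{R}\cup\{\infty\}$. The convergents are \emph{extended rationals}, that is, elements of $\mathbb{Q}_\infty=\mathbb{Q}\cup\{\infty\}$. Small coefficients can prevent convergence: the convergents of $[1,1,1,\dotsc]$ are $1,0,\infty,1,0,\infty,\dotsc$.

Sufficient conditions for convergence have a long history. The \'Sleszy\'nski--Pringsheim theorem (see \cite{LoWa2008}) covers the case in which $|b_k|\geq 2$ for $k\geq 1$, and Tietze \cite{Ti1911} allowed certain coefficients $\pm1$. Recently Short, Stanier, van Son and Zabolotskii \cite{ShStSoZa2026} classified the optimal conditions on pairs of consecutive coefficients. A condition that is both necessary and sufficient was found by Short and Stanier \cite{ShSt2022}. Theirs is the only earlier proof of it that we know, and the purpose of this paper is to give a simpler one.

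The condition is expressed using a map $\Phi$ built from the classical singularization operations (see \cite[Section~4.2]{IoKr2002}). Let $m\geq1$ be least such that $|b_m|\leq 1$. If there is no such index, put $m=\infty$ and $\Phi(B)=B$. Otherwise, form $\Phi(B)$ from $B$ by replacing the block $(b_{m-1},b_m,b_{m+1})$ with
\[
(b_{m-1}+b_{m+1})\quad\text{if $b_m=0$,}\qquad\qquad (b_{m-1}-b_m,\;b_{m+1}-b_m)\quad\text{if $b_m=\pm1$.}
\]
For $n\geq 0$, write $\Phi^n(B)=[b_0^{(n)},b_1^{(n)},\dotsc]$, let $p^{(n)}$ be the index $m$ belonging to $\Phi^n(B)$, and let $p=\liminf p^{(n)}$. The step from $\Phi^n(B)$ to $\Phi^{n+1}(B)$ does not affect positions below $p^{(n)}-1$. So, for $k<p-1$, the coefficient $b_k^{(n)}$ has a constant value $b_k^*$ for all large $n$. When $p<\infty$, put $q^{(n)}=|b_{p-1}^{(n)}|$.

\begin{theorem}[Short and Stanier]\label{thm1}
Let $B$ be a continued fraction with integer coefficients.
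\begin{enumerate}
\item If $p^{(n)}\to\infty$, then $B$ converges to a real number, which is
\begin{enumerate}
\item rational if $b_k^*=2$ for all large $k$, or $b_k^*=-2$ for all large $k$;
\item irrational in every other case.
\end{enumerate}
\item If $p^{(n)}\not\to\infty$, then $B$
\begin{enumerate}
\item converges to an extended rational if $q^{(n)}\to\infty$;
\item diverges if $q^{(n)}\not\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, the iterates of $B=[0,3,1,2,2,2,\dotsc]$ are
\[
B\to[0,2,1,2,2,\dotsc]\to[0,1,1,2,2,\dotsc]\to[-1,0,2,2,\dotsc]\to[1,2,2,\dotsc],
\]
and the last of these is fixed by $\Phi$, so the value of $B$ is rational. Indeed, the convergents of $B$ are
\[
0,\ -\tfrac13,\ -\tfrac12,\ -1,\ \infty,\ 1,\ \tfrac12,\ \tfrac13,\ \dotsc.
\]
Apart from $\infty$, each of them is close to one of the leading coefficients $0$, $-1$, $1$ of the iterates. This always happens, and it is the basis of our proof.

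\begin{theorem}\label{thm2}
Let $B$ be a continued fraction with integer coefficients. For every convergent $v\neq\infty$ of $B$ there is an $n\geq0$ such that $|v-b_0^{(n)}|\leq1$.
\end{theorem}

Theorem~\ref{thm2} follows from a brief induction. Applied to a suitable tail of an iterate of $B$, it traps the convergents in arbitrarily small arcs, both in case (i) and in case (ii)(a). It replaces three ingredients of \cite{ShSt2022}: the theory of paths in the Farey graph, the estimates for denominators and derivatives, and the system of index sequences that follow each convergent through the iteration. A second saving comes in Section~\ref{sec3}, where one descent argument shows both that the arcs in case (i) shrink to a point and when that point is rational.

The proof in \cite{ShSt2022} relies on the following result, obtained there geometrically as Theorem~1.3. Here it is a by-product.

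\begin{theorem}[Short and Stanier]\label{thm3}
A continued fraction with integer coefficients diverges precisely when its sequence of convergents takes two different values infinitely often each.
\end{theorem}

Everything we use is proved below, but several ideas are borrowed. Lemma~\ref{lem1} is essentially \cite[Lemma~4.2]{ShSt2022}, and the argument for (ii)(b) is a condensed form of Short and Stanier's. The nearest precursor of Theorem~\ref{thm2} is their proof of (ii)(a), which estimates each convergent at the moment when $\Phi$ deletes it. The nested intervals of Section~\ref{sec3} are standard (see \cite{LoWa2008} and \cite[Lemma~3.1]{ShSt2022}), and the descent is the one behind Legendre's irrationality criterion \cite[Note~IV]{Le1794}.

\section{Locating the convergents}

For integers $a_0,\dots,a_{r-1}$, the map $x\mapsto[a_0,\dots,a_{r-1},x]$ is the composition of the M\"obius transformations $z\mapsto a_i-1/z$, and is the identity when $r=0$. It is a homeomorphism of $\mathbb{R}_\infty$ that permutes $\mathbb{Q}_\infty$. We have $v_k(B)=[b_0,\dots,b_k,\infty]$, and accordingly we put $v_{-1}(B)=\infty$, although we do not count this as a convergent. Let
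\[
E=\{x\in\mathbb{R}:|x|\geq1\}\cup\{\infty\}\quad\text{and}\quad J(a)=\{x\in\mathbb{R}:|x-a|\leq1\}.
\]
Then $E$ is a closed arc of $\mathbb{R}_\infty$, and
\begin{equation}\label{eq1}
\text{$z\mapsto a-1/z$ maps $E$ onto $J(a)$,}\qquad\text{and}\qquad J(a)\subset E\ \text{ if $|a|\geq2$.}
\end{equation}

\begin{lemma}\label{lem1}
Suppose that $m=p^{(0)}$ is finite. Let $d=2$ if $b_m=0$, and $d=1$ if $b_m=\pm1$. Then
\[
v_k(B)=v_{k-d}(\Phi(B))\qquad\text{for $k\geq m$.}
\]
The sequence of convergents of $\Phi(B)$ is obtained from that of $B$ by deleting $d$ consecutive terms, starting with $v_{m-1}(B)$.
\end{lemma}

\begin{proof}
For $\varepsilon=\pm1$ we have $1/(\varepsilon-1/x)=\varepsilon+1/(x-\varepsilon)$. This gives the second of the identities
\[
[a,0,x]=a+x\qquad\text{and}\qquad[a,\varepsilon,x]=[a-\varepsilon,x-\varepsilon]\qquad(x\in\mathbb{R}_\infty),
\]
and the first is immediate. The formula follows on taking $a=b_{m-1}$ and $x=[b_{m+1},\dots,b_k]$, or $x=\infty$ if $k=m$. The last assertion follows because also $v_k(B)=v_k(\Phi(B))$ for $k\leq m-2$.
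\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We show that
\[
v_k(B)\in\{\infty\}\cup\bigcup_{n\geq0}J(b_0^{(n)})
\]
by induction on $k\geq-1$, for all $B$ at once. The case $k=-1$ is trivial. If $0\leq k<p^{(0)}$, then \eqref{eq1} gives $[b_1,\dots,b_k,\infty]\in E$, and hence $v_k(B)\in J(b_0)$. If $k\geq p^{(0)}$, then $v_k(B)=v_{k-d}(\Phi(B))$ by Lemma~\ref{lem1}, where $-1\leq k-d<k$, and we apply the inductive hypothesis to $\Phi(B)$.
\end{proof}

The next lemma allows us to discard coefficients that have stopped changing. For each integer $r$ with $0\leq r<p$, define
\[
T_r(x)=[b_0^*,\dots,b_{r-1}^*,x].
\]

\begin{lemma}\label{lem2}
Let $0\leq r<p$. Choose $N$ such that $p^{(n)}>r$ for $n\geq N$, and let $C=[b_r^{(N)},b_{r+1}^{(N)},\dotsc]$. Then
\[
\Phi^n(C)=[b_r^{(N+n)},b_{r+1}^{(N+n)},\dotsc]\qquad\text{for $n\geq0$,}
\]
and the sequence $(T_r(v_k(C)))$ is obtained from $(v_k(B))$ by deleting finitely many terms.
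\end{lemma}

\begin{proof}
From stage $N$ onwards, the block that $\Phi$ replaces lies in positions $r$ and above. This gives the formula for $\Phi^n(C)$, and shows that $b_i^{(N)}=b_i^*$ for $i<r$. Thus $T_r(v_k(C))=v_{k+r}(\Phi^N(B))$. By Lemma~\ref{lem1}, the convergents of $\Phi^N(B)$ are those of $B$ with at most $2N$ terms deleted.
\end{proof}

\section{Nested intervals}\label{sec3}

In this section we find the number that will be the value of $B$ when $p=\infty$. In that case $|b_r^*|\geq2$ for every $r\geq1$, because $p^{(n)}>r$ for large $n$.

\begin{lemma}\label{lem3}
Suppose that $p=\infty$. Then $T_1(E)\supset T_2(E)\supset\dotsb$ are compact real intervals with exactly one common point $\alpha$. This point is rational if and only if there is an $\varepsilon\in\{1,-1\}$ such that $b_r^*=2\varepsilon$ for all large $r$.
\end{lemma}

\begin{proof}
By \eqref{eq1}, we have $T_1(E)=J(b_0^*)$ and $T_{r+1}(E)=T_r(J(b_r^*))\subset T_r(E)$ for $r\geq1$. These sets are compact and connected, so they are nested compact real intervals, and their intersection $I$ is a nonempty interval.

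Suppose that $x\in I$ is rational. For $r\geq1$, the point $x_r=T_r^{-1}(x)$ lies in $J(b_r^*)$, so it is a finite rational with $|x_r|\geq1$. Let $h_r>0$ be its denominator in lowest terms. Since
\[
x_r+\frac{1}{x_{r+1}}=b_r^*
\]
is an integer, $x_r$ and $1/x_{r+1}$ have the same denominator; that is, $h_r=|x_{r+1}|h_{r+1}$. The positive integers $h_r$ therefore never increase, so they are eventually constant, and $x_r=\pm1$ for all large $r$. For such $r$ we have $x_r+x_{r+1}=b_r^*\neq0$, which forces $x_r=x_{r+1}$. Hence there is an $\varepsilon\in\{1,-1\}$ with
\begin{equation}\label{eq2}
b_r^*=2\varepsilon\quad\text{and}\quad x=T_r(\varepsilon)\qquad\text{for all large $r$.}
\end{equation}

Now \eqref{eq2} determines $x$ from the coefficients $b_r^*$. So the interval $I$ contains at most one rational, and must be a single point $\alpha$. If $\alpha$ is rational, then \eqref{eq2} gives the stated condition. Conversely, suppose that $b_r^*=2\varepsilon$ for $r\geq R\geq 1$. As $2\varepsilon-1/\varepsilon=\varepsilon$, we have $T_R(\varepsilon)=T_r(\varepsilon)\in T_r(E)$ for all $r\geq R$. Therefore $\alpha=T_R(\varepsilon)$, which is rational.
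\end{proof}

\section{Proof of the first part of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
Fix $r\geq1$, and take $N$ and $C$ as in Lemma~\ref{lem2}. The leading coefficients of the iterates of $C$ are the integers $b_r^{(n)}$ with $n\geq N$. They have modulus at least $2$, because $1\leq r<p^{(n)}$. By Theorem~\ref{thm2}, every convergent of $C$ lies in $E$, so $v_k(B)\in T_r(E)$ for all large $k$.

Since $r$ was arbitrary, $B$ converges to the point $\alpha$ of Lemma~\ref{lem3}, and that lemma gives both (a) and (b).
\end{proof}

\section{Proof of the second part of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
We prove that $B$ converges to $T_{p-1}(\infty)$ in case (a), and that its convergents take two different values infinitely often each in case (b). Apply Lemma~\ref{lem2} with $r=p-1$. Since $T_{p-1}$ is a homeomorphism, we may replace $B$ by $C$, which changes $p$ to $1$ and merely shifts the sequence $(q^{(n)})$. So we assume that $p=1$. Then $T_{p-1}$ is the identity, $q^{(n)}=|b_0^{(n)}|$, and $p^{(n)}=1$ for infinitely many $n$.

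(a) Given $M>0$, choose $L$ such that $|b_0^{(n)}|\geq M+1$ for $n\geq L$. By Theorem~\ref{thm2}, each convergent of $\Phi^L(B)$ is $\infty$ or has modulus at least $M$. By Lemma~\ref{lem1}, the same is true of $v_k(B)$ for all large $k$. Hence $v_k(B)\to\infty$ in $\mathbb{R}_\infty$.

(b) In this case some integer $a$ equals $b_0^{(n)}$ for infinitely many $n$. Advance each such $n$ to the least $n'\geq n$ with $p^{(n')}=1$; the leading coefficient does not change on the way. It follows that, for some $c\in\{0,1,-1\}$, infinitely many of the iterates $\Phi^n(B)$ have the form $[a,c,\dotsc]$. Their first two convergents are $a$ and $a-1/c$, which are distinct points of $\mathbb{Q}_\infty$.

By Lemma~\ref{lem1}, the first two convergents of $\Phi^n(B)$ are the first two terms of $(v_k(B))$ that survive $n$ rounds of deletion. Their indices $k$ tend to infinity with $n$, because the first surviving term is deleted whenever $p^{(n)}=1$. Therefore $a$ and $a-1/c$ each occur infinitely often in $(v_k(B))$, and $B$ diverges.
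\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A divergent continued fraction must fall under case (ii)(b) of Theorem~\ref{thm1}, where we have just found two values that occur infinitely often. The converse is clear.
\end{proof}

\end{document}
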